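# Improved approximation exponents for the densest subgraph problem with a convex size function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given an edge-weighted graph on $n$ vertices and $1<\alpha<2$, we seek a set $S$ maximizing $w(S)/|S|^\alpha$. Kawase and Miyauchi obtained the approximation ratio $2n^{(\alpha-1)(2-\alpha)}$, which is $2n^{1/4}$ in the worst case. We obtain the ratio $O(n^{(\alpha-1)(2-\alpha)^2+\varepsilon})$ in deterministic polynomial time. A refinement for $\alpha\le 3/2$ brings the worst case down to $\tilde O(n^{1/8})$. The first bound follows from a theorem about arbitrary convex size functions. We also prove a lower bound against low-degree polynomial tests, which indicates that the order $(2-\alpha)^2$ of our exponent cannot be improved uniformly as $\alpha\to2$.

## 1. Introduction

Let $G=(V,E,w)$ be a graph with $n$ vertices, at least one edge, and positive edge weights. Let $w(S)$ be the total weight of the edges inside $S$. The *$f$-densest subgraph problem* ($f$-DS) asks for a set $S$ maximizing $w(S)/f(|S|)$.

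Throughout, $f:\mathbb Z_{\ge0}\to\mathbb R_{\ge0}$ is convex and non-decreasing, with $f(0)=0<f(2)$. Thus $f(x)/x$ is non-decreasing. Sets spanning no edge have value $0$. As in [KM], we assume that objective values can be compared in constant time. The notation $\tilde O$ hides powers of $\log n$.

### Previous results

The main theorem of Kawase and Miyauchi for convex $f$ [KM, Theorem 2] gives, in nearly linear time, the ratio

$$
\min\left\{\frac{f(2)\,k^2}{2f(k)},\ \frac{2f(n)/n}{f(k)-f(k-1)}\right\},\tag{1}
$$

where $k$ is the size of an optimal set. Their principal example is $f(x)=x^\alpha$, the discounted average degree of Yanagisawa and Hara [YH]. For this function, (1) gives $2n^{(\alpha-1)(2-\alpha)}$. They also observe that the densest $k$-subgraph algorithm of Bhaskara et al. [BCCFV] gives $O(n^{1/4+\varepsilon})$ for every $f$. To my knowledge these remain the best known guarantees; see also the survey [LMFB].

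### New results

For $1<\alpha<2$, write

$$\beta=\alpha-1,\qquad s=2-\alpha,\qquad\text{so that }\beta+s=1.$$

The exponent in [KM] is $\beta s$.

**Theorem 1.** Fix $\alpha\in(1,2)$ and let $f(x)=x^\alpha$. Weighted $f$-DS has deterministic polynomial-time algorithms with the following ratios.

- **(a)** $O(n^{\beta s^2+\varepsilon})$, for every fixed $\varepsilon>0$.
- **(b)** $\tilde O(n^{\gamma})$ when $\alpha\le3/2$, where $\gamma=\beta s^2\max\{s,\ 2\beta,\ 1/(1+s^2)\}$.

In particular, the ratio $\tilde O(n^{1/8})$ is achievable for every $\alpha\in(1,2)$.

The exponent improves strictly for every $\alpha\in(1,2)$, and by an unbounded factor as $\alpha\to2$.

| $\alpha$ | $5/4$ | $4/3$ | $3/2$ | $7/4$ | $1.9$ |
|---|---|---|---|---|---|
| Exponent in [KM] | $0.188$ | $0.222$ | $0.25$ | $0.188$ | $0.09$ |
| Theorem 1 | $0.106$ | $0.103$ | $0.125$ | $0.047$ | $0.009+\varepsilon$ |

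Part (a) follows from a general bound. Scale $f$ so that $f(2)=1$, and put

$$
L=\min\{n,\lceil f(n)/n\rceil\},\qquad g(t)=\max_{t\le u\le n}\frac{f(2u)}{u^2},
$$

$$
\Gamma_r(k)=\frac{k^2}{f(k)}\left(\frac1k\sum_{t=1}^{L}g(t)^r\right)^{1/(r+1)}\qquad(r=0,1,2,\dots).
$$

**Theorem 2.** Fix an integer $R\ge1$ and $\varepsilon\in(0,1)$. There is a deterministic algorithm for weighted $f$-DS with running time $n^{O(R^2/\varepsilon^2)}$ and ratio

$$O_{R,\varepsilon}(n^\varepsilon)\cdot\min_{0\le r\le R}\Gamma_r(k),$$

where $k$ is the size of an optimal set.

When $f(x)/x^2$ is non-increasing, the two terms of (1) are, up to constants, $\lim_{r\to\infty}\Gamma_r(k)$ and $\Gamma_0(k)$. The improvement comes from the intermediate values of $r$.

The last result is evidence that polynomial ratios are necessary.

**Theorem 3.** Let $f(x)=x^\alpha$, and suppose that the fractional part $\xi$ of $1/s$ is nonzero. Put $\gamma_0=s^2\xi(1-\xi)/8$. For every degree bound $D=n^{o(1)}$, there are distributions $\mathbb P,\mathbb Q$ on unweighted graphs, on a common set of at most $2n$ vertices, with the following properties.

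1. Under $\mathbb P$, the optimum is always at least $n^{\gamma_0-o(1)}$.
2. Under $\mathbb Q$, the optimum is $O(\log n)$ with probability $1-o(1)$.
3. Every polynomial $\Phi$ of degree at most $D$ in the edge indicators satisfies $|\mathbb E_{\mathbb P}\Phi-\mathbb E_{\mathbb Q}\Phi|\le o(1)\sqrt{\operatorname{Var}_{\mathbb Q}\Phi}$.

For example, along the sequence $\alpha=2-2/(2r+1)\to2$, the exponent $\beta s^2$ is at most $32\gamma_0$. Theorem 3 concerns a restricted class of tests and is not an NP-hardness result.

### Method and credit

Dependent random choice (see [FS]) shows the following. If a set $A$ meets the optimum substantially, then in some neighborhood inside the optimum, many $r$-tuples have many common neighbors in $A$. These tuples form a hypergraph of constant density, which can be located approximately. The tool for this, Lemma 4, is an elementary partite relative of the dense subhypergraph algorithm of Manurangsi and Raghavendra [MR].

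This yields a new set $B$. Either $A\cup B$ contains a good solution, or $B$ is much smaller than $A$ and we repeat. Each round uses a fresh, full neighborhood in the optimum, so the losses do not accumulate.

We also use greedy peeling [Ch, KM]. Section 5 uses steps similar to the caterpillar steps of [BCCFV]. Section 6 uses the standard low-degree calculation, excluding small dense subgraphs from the planted graph as Dhawan, Mao and Wein do [DMW]. All proofs are self-contained apart from standard probabilistic inequalities.

## 2. Preliminaries

In Sections 2–5 we normalize $f(2)=1$. Our algorithms build a list of vertex sets and return the best one. Ties are broken by a fixed order.

**Removing weights.** For each edge weight $\lambda$, let $G_\lambda$ be the unweighted graph of edges of weight at least $\lambda$. Let $e_\lambda(U)$ count its edges inside $U$. We build a list for every $G_\lambda$ and return the listed set of largest weighted value.

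Let $w_1\ge w_2\ge\cdots$ be the edge weights inside an optimal set $S^*$. Then

$$w(S^*)\le(1+2\ln n)\max_i i\,w_i\le(1+2\ln n)\max_\lambda \lambda\, e_\lambda(S^*).$$

Also $w(U)\ge\lambda e_\lambda(U)$ for all $U$ and $\lambda$. At a cost of $O(\log n)$ in the ratio, it therefore suffices to work in an unweighted graph and to compete with an arbitrary fixed set $S^*$ spanning at least one edge.

**Notation.** From now on $G$ is unweighted. Write $N(v)$ for the neighborhood of $v$ and $e(U)$ for the number of edges inside $U$. Let $e(A,B)$ count the adjacent ordered pairs in $A\times B$. The sets may overlap, and $e(A,B)\le2e(A\cup B)$. Put

$$
k=|S^*|,\qquad d=\frac{e(S^*)}{k},\qquad p=\frac dk\le1,\qquad \rho=\frac{e(S^*)}{f(k)}=\frac{pk^2}{f(k)}.
$$

Let $\Lambda$ be the largest value of a set on the final list. We always list the endpoints of one edge, so $\Lambda\ge1$. Every listed set satisfies $e(U)\le\Lambda f(|U|)$. Our task is to bound $\rho/\Lambda$.

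**Minimum degree.** A graph with at most $K$ vertices and at least $K\delta>0$ edges has a nonempty subgraph of minimum degree at least $\delta$. Indeed, repeatedly deleting vertices of degree less than $\delta$ cannot delete all the edges.

**Peeling.** To *peel* a set $U$, repeatedly delete a vertex of minimum degree from $G[U]$, listing $U$ and all intermediate sets. Orient each edge away from the endpoint deleted first. A vertex deleted from the current set $U'$ has out-degree at most

$$
\frac{2e(U')}{|U'|}\le 2\Lambda\frac{f(|U'|)}{|U'|}\le2\Lambda\frac{f(|U|)}{|U|}.\tag{2}
$$

## 3. Finding dense boxes

Fix an integer $m\ge1$ and put $\theta=n^{-1/m}$. A *box* is a product $B_1\times\dots\times B_r$ of nonempty subsets of $V$, called its *sides*.

**Lemma 4.** Given $\mathcal R\subseteq V^r$, one can compute a family of boxes in time $n^{O(mr^2)}$ with the following property. For each $\eta\in(0,1]$ there is a constant $c=c(r,m,\eta)\in(0,1]$ such that, whenever $T\subseteq V$ is nonempty and $|\mathcal R\cap T^r|\ge\eta|T|^r$, some box in the family satisfies

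$$
|B_i\cap T|\ge c|T|\ \text{ for all } i,\qquad
|\mathcal R\cap(B_1\times\dots\times B_r)|\ge\theta^{r-1}\prod_i|B_i|.
$$

*Proof.* We use induction on $r$. For $r=1$, output $\mathcal R$ if it is nonempty, and take $c=\eta$.

Let $r\ge2$. For $\omega\in V^{r-1}$, put $L_\omega=\{y:(\omega,y)\in\mathcal R\}$. Enumerate all nonempty sets $B$ that are intersections of fewer than $m$ sets $L_\omega$, including the empty intersection $V$. For each such $B$, recurse on

$$\mathcal R_B=\{\omega\in V^{r-1}:|L_\omega\cap B|\ge\theta|B|\},$$

and append $B$ as the last side of every box returned. The total time is $n^{O(mr^2)}$.

To prove correctness, choose $\omega_1,\dots,\omega_m$ independently and uniformly from $T^{r-1}$. Let $C_0=V$ and $C_j=C_{j-1}\cap L_{\omega_j}$. By Jensen's inequality,

$$
\mathbb E\,\frac{|C_m\cap T|}{|T|}=\frac1{|T|}\sum_{y\in T}\Pr[y\in L_{\omega_1}]^m\ge\eta^m.
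$$

Hence $|C_m\cap T|\ge\eta^m|T|/2$ with probability at least $\eta^m/2$. When this happens, $|C_m|\ge1=\theta^m|C_0|$, so $|C_{j+1}|\ge\theta|C_j|$ for some $j<m$.

Thus, for some fixed $j<m$, the event

$$|C_j\cap T|\ge\eta^m|T|/2\quad\text{and}\quad|C_{j+1}|\ge\theta|C_j|$$

has probability at least $\eta'=\eta^m/(2m)$. Fix $\omega_1,\dots,\omega_j$ so that its conditional probability is at least $\eta'$, and let $B=C_j$. Then

$$|B\cap T|\ge\eta^m|T|/2,\qquad|\mathcal R_B\cap T^{r-1}|\ge\eta'|T|^{r-1}.$$

By induction, the recursive call returns a box in which $\mathcal R_B$ has density at least $\theta^{r-2}$, and each of whose sides contains at least $c(r-1,m,\eta')|T|$ vertices of $T$. Appending $B$ gives a box in which $\mathcal R$ has density at least $\theta^{r-1}$. Take $c=\min\{\eta^m/2,\ c(r-1,m,\eta')\}$. ∎

## 4. Proof of Theorem 2 and Theorem 1(a)

### The algorithm

Let $m=\lceil3/\varepsilon\rceil$ and $\theta=n^{-1/m}$. We run the following procedure for each $r=1,\dots,R$.

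For $A\subseteq V$ and $y=(y_1,\dots,y_r)\in V^r$, let

$$\operatorname{cod}_A(y)=|A\cap N(y_1)\cap\dots\cap N(y_r)|.$$

For each $\tau\in\{1,\dots,n\}$, apply Lemma 4 to the relation $\{y:\operatorname{cod}_A(y)\ge\tau\}$. Every side of every resulting box is called a *successor* of $A$.

1. Peel $V$. The out-neighborhoods of the vertices are the *initial sets*.
2. Enumerate all sequences $A_0,A_1,\dots,A_m$ in which $A_0$ is initial and each $A_{j+1}$ is a successor of $A_j$.
3. For each consecutive pair $(A,B)$ in such a sequence and each $1\le t\le|A|$, do the following. Let $A^{(t)}$ consist of the $t$ vertices of $A$ with the most neighbors in $B$. Let $B^{(t)}$ consist of the $\min\{t,|B|\}$ vertices of $B$ with the most neighbors in $A^{(t)}$. List $A^{(t)}\cup B^{(t)}$.

The running time is $n^{O(m^2r^2)}$.

### Analysis

Fix a nonempty $S\subseteq S^*$ such that $G[S]$ has minimum degree at least $d$. Let $c=c(r,m,1/2)$ be the constant from Lemma 4. Call a set $A$ *good* if $|A\cap S|\ge cd$. Good sets are nonempty.

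Let $A_0$ be the out-neighborhood of the first vertex of $S$ deleted in Step 1. It contains all neighbors of that vertex in $S$, so it is good. By (2),

$$d\le|A_0|\le2\Lambda L.\tag{3}$$

This already gives $\rho=dk/f(k)\le2\Lambda\Gamma_0(k)$.

For a nonempty set $B$, write $\delta_B(x)=|N(x)\cap B|/|B|$.

**Lemma 5.** Every good set $A$ has a good successor $B$ with

$$\sum_{x\in A}\delta_B(x)^r\ge\frac c2\,\theta^{r-1}dp^r.\tag{4}$$

*Proof.* Let $\tau=\lceil cdp^r/2\rceil\in\{1,\dots,n\}$. Call a tuple $y$ *poor* if $\operatorname{cod}_A(y)<\tau$. Codegrees are integers, so a poor tuple has $\operatorname{cod}_A(y)<cdp^r/2$.

Choose $x$ uniformly from $A\cap S$, and then choose a uniform tuple in $(N(x)\cap S)^r$. A given poor tuple $y\in S^r$ is chosen with probability at most

$$\frac{\operatorname{cod}_A(y)}{|A\cap S|\,d^r}\le\frac{cdp^r/2}{cd\cdot d^r}=\frac1{2k^r}.$$

There are at most $k^r$ tuples in $S^r$, so the chosen tuple is poor with probability at most $1/2$. Hence there is an $x$ for which at least half of the tuples in $T^r$ are not poor, where $T=N(x)\cap S$. Note that $|T|\ge d$.

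Lemma 4 now gives a box with $|B_i\cap S|\ge c|T|\ge cd$ for all $i$. Its sides are therefore good successors of $A$. The average of $\operatorname{cod}_A$ over this box is at least $\theta^{r-1}\tau$. Writing out this average and applying the AM–GM inequality,

$$
\theta^{r-1}\tau\le\sum_{x\in A}\prod_{i=1}^r\delta_{B_i}(x)\le\frac1r\sum_{i=1}^r\sum_{x\in A}\delta_{B_i}(x)^r.
$$

So one of the sides satisfies (4). ∎

Starting from $A_0$, apply Lemma 5 repeatedly to obtain good sets $A_0,\dots,A_m$. Since $|A_m|\ge1\ge\theta^m|A_0|$, some $j<m$ satisfies $|A_{j+1}|\ge\theta|A_j|$. Take the first such $j$ and put $(A,B)=(A_j,A_{j+1})$. Then (4) holds, and

$$|B|\ge\theta|A|,\qquad|A|\le|A_0|\le2\Lambda L.$$

Let $\delta_1\ge\delta_2\ge\cdots$ be the values $\delta_B(x)$ for $x\in A$. For $t\le|A|$, we have $e(A^{(t)},B)\ge t\delta_t|B|$ and $\min\{t,|B|\}\ge\theta t$. By the choice of $B^{(t)}$,

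$$\theta t^2\delta_t\le e(A^{(t)},B^{(t)})\le2e(A^{(t)}\cup B^{(t)})\le2\Lambda f(2t).$$

Thus $\delta_t\le2\Lambda g(t)/\theta$. Since $g$ is non-increasing, $|A|\le2\Lambda L$, and $2\Lambda\ge1$, inequality (4) gives

$$
\frac c2\theta^{r-1}dp^r\le\Big(\frac{2\Lambda}\theta\Big)^r\sum_{t=1}^{|A|}g(t)^r\le\frac{(2\Lambda)^{r+1}}{\theta^r}\sum_{t=1}^Lg(t)^r.
$$

Substitute $dp^r=kp^{r+1}$, take $(r+1)$-st roots, and multiply by $k^2/f(k)$. We obtain

$$\rho\le O_{r,m}(1)\,\theta^{-2}\Lambda\,\Gamma_r(k).$$

Here $\theta^{-2}\le n^{2\varepsilon/3}$, which leaves room for the $O(\log n)$ loss from removing weights. This proves Theorem 2. ∎

### Proof of Theorem 1(a)

After normalization, $f(x)=(x/2)^\alpha$, $g(t)=t^{-s}$, and $L\le2n^\beta$. Take $r=R=\lfloor1/s\rfloor\ge1$. Since $rs\le1$,

$$\sum_{t=1}^L t^{-rs}\le L^{1-rs}(1+\ln L).$$

Therefore

$$
\Gamma_0(k)=O\big((n/k)^\beta\big),\qquad
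\Gamma_r(k)=\tilde O\Big(k^{\,s-\frac1{r+1}}\;n^{\frac{\beta(1-rs)}{r+1}}\Big).
$$

If $k\ge n^{1-s^2}$, the first bound is $O(n^{\beta s^2})$.

Otherwise $k<n^{1-s^2}=n^{\beta(1+s)}$. Since $s>1/(r+1)$, the exponent of $n$ in the second bound is then at most

$$\frac\beta{r+1}\Big[(1+s)\big((r+1)s-1\big)+1-rs\Big]=\beta s^2.$$

Theorem 2 completes the proof. ∎

## 5. Proof of Theorem 1(b)

In this section $f(x)=(x/2)^\alpha$ and $\beta\le1/2\le s$. We write $a\lesssim b$ for $a=\tilde O(b)$. Note that

$$\rho=2^\alpha d^sp^\beta.$$

### Processing a set

To *process* a nonempty set $A$, let $A'$ consist of the $\min\{|A|,n-|A|\}$ vertices outside $A$ with the most neighbors in $A$. Peel $A\cup A'$. Then orient the edges that meet $A$ as follows. Those inside $A\cup A'$ keep their peeling orientation, and all others point into $A$.

Let $\kappa(A)$ be the maximum out-degree in this orientation. A vertex outside $A\cup A'$ has at most $e(A\cup A')/|A|$ neighbors in $A$. Together with (2), this gives

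$$\kappa(A)=O(\Lambda|A|^\beta).\tag{5}$$

Suppose that $z$ vertices of $A\cap S^*$ each have at least $d_0$ neighbors in $S^*$. Then at least $zd_0/2$ edges inside $S^*$ meet $A$. Counting them by their tails gives

$$zd_0\le2k\,\kappa(A).\tag{6}$$

### The algorithm

Start with $W=V$. While $W\ne\emptyset$, perform the following round, with $M=|W|$ and $h=\lfloor M/4\rfloor$.

1. Let $Z$ consist of the $h$ vertices of $V$ with the most neighbors in $W$, and put $Y=V\setminus Z$. Let $v\in Y$ have the most neighbors in $W$, and call this number $\Delta$. List $W\cup Z\cup\{v\}$.
2. Let $Z'$ consist of the $h$ vertices of $W$ with the most neighbors in $Y$, and put $X=W\setminus Z'$.
3. For each $y_0\in Y$ such that $A=N(y_0)\cap X$ is nonempty, process $A$. Using the orientation obtained from $A$, define
$$B_j=\{y\in Y: y\text{ has at least }j\text{ out-neighbors in }A\}\qquad(j\ge1).$$
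Process every nonempty $B_j$.
4. Replace $W$ by $Z\cup Z'$.

The size of $W$ at least halves in each round. So there are at most $\ell=1+\log_2n$ rounds, and the running time is polynomial.

### Analysis

In each round, $(h+1)\Delta\le e(Z\cup\{v\},W)\le2\Lambda f(2M)$. Also $e(W,Y)\le n\Delta$. Since $h+1\ge M/4$, the first inequality bounds $\Delta$, and the second, with the choice of $Z'$, bounds the degrees in $X$:

$$
\Delta\le8\Lambda M^\beta,\qquad|N(x)\cap Y|\le\frac{4n\Delta}M\quad\text{for all }x\in X.\tag{7}
$$

An edge that meets $W$ either meets $Z\cup Z'$ or joins $X$ to $Y$. Thus every edge joins $X$ to $Y$ in some round. Fix a round in which at least $kd/\ell$ edges inside $S^*$ do so.

Apply the minimum-degree fact to the bipartite graph between disjoint copies of $X\cap S^*$ and $Y\cap S^*$. We get nonempty sets $S_X\subseteq X\cap S^*$ and $S_Y\subseteq Y\cap S^*$ such that every vertex of either set has at least $d_0=d/(2\ell)$ neighbors in the other.

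Choose $y_0\in S_Y$, and put $A=N(y_0)\cap X$ and $\kappa=\kappa(A)$. Then $d_0\le|A\cap S_X|\le|A|\le\Delta$. By (5), (6) and (7),

$$d\lesssim\Lambda M^\beta,\tag{8}$$

$$dp\lesssim\kappa\lesssim\Lambda^{1+\beta}M^{\beta^2}\le\Lambda^2M^{\beta^2}.\tag{9}$$

**Case 1: $d_0\le2\kappa$.** Using $p\le1$, $s(1+\beta)\le1$ and $s\ge1/2$,

$$\rho\lesssim d^s\lesssim\kappa^s\lesssim\Lambda n^{s\beta^2}\le\Lambda n^{2s^2\beta^2}\le\Lambda n^\gamma.$$

**Case 2: $d_0>2\kappa$.** Every vertex of $A\cap S_X$ has at least $d_0/2$ in-neighbors in $S_Y$. Therefore

$$\sum_{j=1}^{\kappa}|B_j\cap S_Y|\ge d_0^2/2.$$

Comparing with the harmonic series, some $j\le\kappa$ satisfies $d^2/j\lesssim|B_j\cap S_Y|$. On the other hand, (7) gives

$$j|B_j|\le e(A,Y)\le4n\Delta^2/M.$$

Applying (6) and (5) to $B_j$, we obtain

$$\frac{d^2p}j\lesssim\Lambda\Big(\frac{n\Delta^2}{Mj}\Big)^\beta.$$

Multiply by $j$ and use $j^{s}\le\kappa^s$, together with (7) and (9). This gives

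$$
d^2p\lesssim\Lambda^{1+2\beta+s(1+\beta)}\,n^\beta M^{\beta(2\beta-1)+s\beta^2}
\le\Lambda^3M^{\beta+\beta^2}\Big(\frac n{M^{1+s^2}}\Big)^\beta.\tag{10}
$$

In the last step, the powers of $n$ and $M$ agree on the two sides, and the power of $\Lambda$ on the left is $3-s^2$.

For $0\le\lambda\le\min\{\beta,s-\beta\}$, all exponents in the identity

$$d^sp^\beta=d^{\,s-\beta-\lambda}(dp)^{\beta-\lambda}(d^2p)^\lambda$$

are nonnegative. Substituting (8), (9) and (10) gives

$$\rho\lesssim\Lambda\,M^{\beta s^2}\Big(\frac n{M^{1+s^2}}\Big)^{\beta\lambda}.\tag{11}$$

If $M\le n^{1/(1+s^2)}$, take $\lambda=0$. Then $\rho\lesssim\Lambda n^{\beta s^2/(1+s^2)}$.

Otherwise take $\lambda=\min\{\beta,s-\beta\}$. The right side of (11) is monotone in $M$, so on the interval $[n^{1/(1+s^2)},n]$ it is largest at an endpoint. The exponents of $n$ at the two endpoints are

$$\frac{\beta s^2}{1+s^2}\qquad\text{and}\qquad\beta s^2(1-\lambda)=\beta s^2\max\{s,2\beta\}.$$

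In all cases $\rho\lesssim\Lambda n^\gamma$, which proves part (b).

**The uniform bound.** We have $\gamma\le1/8$, because

$$\beta s^3\le\frac{27}{256},\qquad2\beta^2s^2\le\frac18,\qquad\frac{\beta s^2}{1+s^2}\le\frac{\beta s}2\le\frac18.$$

For $\alpha>3/2$ we have $s<1/2$ and hence $\beta s^2<1/8$. Part (a) with small $\varepsilon$ then gives $O(n^{1/8})$. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

The notation in this section, other than $\alpha$, $s$, $\xi$, $\gamma_0$ and $D$, is independent of the earlier sections.

**Parameters.** Let $r=\lfloor1/s\rfloor$ and define

$$a=(r+1)s-1,\qquad b=(r+1)(1-rs),\qquad q=s-\frac a{2(r+1)}.$$

Then $a,b>0$ and $b+ra=1$, so $b<1$. Also $rq<1<(r+1)q$. Since $a=s(1-\xi)$ and $1-rs=s\xi$, we have $b(s-q)/4=\gamma_0$.

Fix $\nu$ with $(1+b)/4<\nu<1/2$, and put

$$n_1=\lceil n^\nu\rceil,\qquad p=n^{-s\nu},\qquad k=\lfloor n^{b/4}\rfloor.$$

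**The null distribution.** Under $\mathbb Q$, the graph is bipartite, with $n_1$ left vertices and $n$ right vertices. Each edge is present independently with probability $p$.

A set with $u$ left and $v$ right vertices, of total size $t$, spans at most $puv\le2u^{1-s}v\le2t^\alpha$ edges in expectation. A binomial variable $Z$ satisfies $\Pr[Z\ge z]\le2^{-z}$ whenever $z\ge6\,\mathbb EZ$. So the set spans more than $12t^\alpha+3t\log_2n$ edges with probability at most $n^{-3t}$. A union bound over the at most $(2n)^t$ sets of each size $t$ proves item 2.

**The planted distribution.** A *shape* is a bipartite graph $F$ without isolated vertices and with between $1$ and $D$ edges, taken up to side-preserving isomorphism. Write $u,v,e$ for its numbers of left vertices, right vertices and edges. There are at most $e^{2e}\le D^{2e}$ shapes with $e$ edges. Let $\operatorname{emb}(F,H)$ count the injective side-preserving homomorphisms from $F$ to $H$.

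Choose a random bipartite graph $H$ with $k$ vertices on each side and edge probability $k^{-q}/(4D^2)$. Then

$$\mathbb E\sum_F\frac{\operatorname{emb}(F,H)}{k^{u+v-qe}}\le\sum_{e\ge1}4^{-e}=\frac13.$$

By Markov's and Chebyshev's inequalities, for large $n$ we can fix a graph $H$ with at least $k^{2-q}/(8D^2)$ edges such that

$$\operatorname{emb}(F,H)\le k^{u+v-qe}\quad\text{for every shape }F.\tag{12}$$

To sample from $\mathbb P$, sample from $\mathbb Q$ and add a copy of $H$, placed by a uniformly random side-preserving injection. The vertex set of this copy has value at least $k^{s-q}n^{-o(1)}=n^{\gamma_0-o(1)}$. This proves item 1.

**Low-degree polynomials.** Let $G_i$ be the indicator of the potential edge $i$. For a set $J$ of potential edges, put

$$\chi_J=\prod_{i\in J}\frac{G_i-p}{\sqrt{p(1-p)}}.$$

These functions form an orthonormal basis under $\mathbb Q$. By Cauchy–Schwarz, item 3 follows once we show

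$$\sum_{1\le|J|\le D}(\mathbb E_{\mathbb P}\chi_J)^2=o(1).\tag{13}$$

Conditioned on the planted copy, $\chi_J$ has mean zero unless that copy contains $J$. So if $J$ has shape $F$, then

$$\mathbb E_{\mathbb P}\chi_J=\Big(\frac{1-p}p\Big)^{e/2}\frac{\operatorname{emb}(F,H)}{(n_1)_u\,(n)_v},$$

where $(x)_j$ denotes the falling factorial. Only shapes that embed in $H$ contribute, and for these (12) gives $u+v\ge qe$.

At most $(n_1)_u(n)_v$ sets $J$ have shape $F$. Since $u,v\le e\le D=n^{o(1)}$, the contribution of $F$ to (13) is, for large $n$, at most

$$
\frac{p^{-e}k^{2(u+v-qe)}}{(n_1)_u(n)_v}\le4^e\,n^{E(F)},
$$

where

$$E(F)=\Big(s\nu-\frac{qb}2\Big)e-\Big(\nu-\frac b2\Big)u-\Big(1-\frac b2\Big)v.$$

Consider the subgraph of $F$ formed by the edges at left vertices of degree at least $r+1$. If it is nonempty, it also embeds in $H$. By (12), its number of vertices is then at least $q$ times its number of edges. Since $rq<1<(r+1)q$, in either case we get

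$$v\ge\sum_{x\text{ left}}(q\deg_Fx-1)_+.$$

Consequently $E(F)\le\sum_{x\text{ left}}\psi(\deg_Fx)$, where

$$\psi(j)=\Big(s\nu-\frac{qb}2\Big)j-\Big(\nu-\frac b2\Big)-\Big(1-\frac b2\Big)(qj-1)_+.$$

For $1\le j\le r$, the ratio $\psi(j)/j$ is increasing in $j$, because $\nu>b/2$. For $j\ge r+1$, it equals $s\nu-q+(1-\nu)/j$ and is decreasing. Finally,

$$\psi(r)=\frac b{r+1}\Big(\frac{1+b}4-\nu\Big)<0,\qquad\psi(r+1)=a\Big(\nu-\frac12\Big)<0.$$

So there is a constant $\eta>0$ with $\psi(j)\le-\eta j$ for all $j\ge1$. Thus $E(F)\le-\eta e$, and the sum in (13) is at most

$$\sum_{e\ge1}(4D^2n^{-\eta})^e=o(1).$$

This proves item 3. ∎

## 7. Limitations and open questions

Our algorithms take polynomial time, but they are slower than the nearly linear algorithm of [KM]. We do not improve the exponent $1/4$ uniformly over all convex $f$. That class contains the densest at-most-$k$-subgraph problem [KM, Theorem 1].

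The optimal exponent for a given $\alpha$ remains open. In particular, Theorem 3 gives no barrier at $\alpha=2-1/r$ for integers $r\ge2$, and I do not know whether the ratio $n^\varepsilon$ is achievable there.
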